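\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}
\setlist[description]{labelindent=\parindent,font=\normalfont}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
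\newcommand{\Heis}{\mathrm{Heis}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\Bad}{\mathrm{Bad}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Compact foliations with a transverse connection]{The periodic orbit conjecture for foliations with a transverse connection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57R30, 53C12, 53C50, 37C27}
\keywords{Compact foliations, stability, transversely affine foliations, Lorentzian foliations}

\begin{abstract}
A foliation with compact leaves is stable if all of its holonomy groups are finite. A transverse connection is known to force stability under a completeness assumption, and we determine what happens without one. We show that a foliation with compact leaves and a transverse connection is unstable exactly when some linear holonomy group contains an element $A\neq I$ with $(A-I)^2=0$, and that every such $A$ occurs. We also construct unstable transversely affine and transversely projective foliations of closed manifolds by circles. As an application, a transverse pseudo-Riemannian metric forces stability if and only if its signature is definite or Lorentzian. The same holds for transverse conformal structures in codimension at least three.
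\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A foliation is \define{compact} if all of its leaves are compact. Examples are the fibers of a bundle with compact connected fiber, the circles of a Seifert fibration, and the orbits of a locally free action of a compact connected Lie group. In these examples every leaf has finite holonomy, and we call a compact foliation with this property \define{stable}. Equivalently, the volume of the leaves is locally bounded, or the leaf space is Hausdorff \cite{Eps76}. The leaf space is then an orbifold.

The periodic orbit conjecture asserted that compact foliations of closed manifolds are stable. It is true in codimension at most two \cite{Ree52,Eps72,Vog76,EMS77}. It is false in general, by examples of Sullivan and Thurston in codimension four \cite{Sul76}, and of Epstein and Vogt in codimension three \cite{EV78}. On open manifolds, Reeb had already found an unstable example in codimension two \cite{Ree52}.

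One may then ask which transverse geometric structures restore stability. A transverse Riemannian metric does \cite{Rei61}. Wolak \cite{Wol89} took up the question for transverse structures of finite type, especially transversely affine ones, and proved stability under additional conditions that ensure completeness. Zhukova later isolated the role of completeness as follows.

\begin{theorem*}[\cite{Zhu13}]
A compact foliation is stable if and only if its holonomy pseudogroup is quasi-analytic and it admits an Ehresmann connection.
\end{theorem*}

A transverse connection always gives quasi-analyticity. It gives an Ehresmann connection when it is complete, but outside Riemannian geometry completeness does not follow from compactness. To our knowledge, it has remained open whether the completeness assumption can be dropped, even for transversely affine or transversely Lorentzian foliations of closed manifolds. We show that it cannot be dropped in the first case, and that it can in the second.

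The answer depends on one piece of linear algebra. Call $A\in\GL(q,\R)$ a \define{shear} if $A\neq I$ and $(A-I)^2=0$; the rank of $A-I$ may exceed one. Let $\Nil$ denote the quotient of the three-dimensional Heisenberg group by its integer lattice.

\begin{theorem}\label{thm:main}\leavevmode
\begin{description}
\item[(A)] Let $\F$ be a compact foliation of a manifold, which need not be compact. Suppose that $\F$ has a transverse connection, or that it has codimension at least three and a transverse conformal structure of any signature. Then $\F$ is stable if and only if no leaf has a shear in its linear holonomy group.
\item[(B)] For every shear $A\in \GL(q,\R)$, some open manifold has an unstable foliation by circles with a transverse $(\langle A\rangle,\R^q)$-structure.
\item[(C)] The closed manifolds $\Nil\times\TT^3$ and $\Nil\times\TT^4$ have unstable real-analytic foliations by circles that are, respectively, transversely projective and transversely affine.
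\end{description}
\end{theorem}

Parts (A) and (B) identify the structure groups for which no completeness is needed.

\begin{corollary}\label{cor:groups}
Let $G$ be a Lie subgroup of $\GL(q,\R)$. All compact foliations with a transverse $G$-structure and a transverse connection are stable if and only if $G$ contains no shear.
\end{corollary}

For pseudo-Riemannian metrics, we show that the dividing line is the same on closed manifolds.

\begin{theorem}\label{thm:signature}
Fix a signature $(n_+,n_-)$.
\begin{description}
\item[(A)] If $\min(n_+,n_-)\leq 1$, every compact foliation with a transverse metric of this signature is stable. When $n_++n_-\geq3$, the same is true for transverse conformal structures.
\item[(B)] If $\min(n_+,n_-)\geq2$, some closed manifold has an unstable real-analytic foliation by circles with a real-analytic transverse metric of this signature.
\end{description}
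\end{theorem}

We do not determine the least codimension of the counterexamples on closed manifolds. Ours have codimension four for connections, five for projective structures, and six for affine structures.

Zhukova \cite{Zhu13} treated conformal foliations of definite signature without completeness, so the new case of Theorem \ref{thm:signature} (A) is the Lorentzian one. Our proofs use several known ideas. Covering the leaves with holonomy by countably many fixed point sets is the method of Epstein, Millett, and Tischler \cite{EMT77}. The subspace in Lemma \ref{lem:nonseparated} consists of approximately stable vectors in the sense of Zeghib \cite{Zeg99}. For a null rotation of Minkowski space, the computation there is the familiar reason that the quotient is not Hausdorff; see \cite{LMS02}. We treat conformal germs by the method of Frances and Melnick \cite{FM13}. Our examples on closed manifolds are variants of Thurston's flow \cite{Sul76}, and what is new about them is the transverse geometry. Mounoud and Suhr \cite{MS13} showed that the orbits of Thurston's flow are geodesics of a pseudo-Riemannian metric, which is a different condition from having a transverse metric.

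Section \ref{sec:prelim} recalls holonomy, Reeb stability, and transverse structures. In Section \ref{sec:radial} we introduce radial pseudogroups, a notion that covers both connections and conformal structures, and prove three lemmas about them. We prove Theorem \ref{thm:main} in Section \ref{sec:criterion}, and Theorem \ref{thm:signature} in Section \ref{sec:pseudo}.

\section{Compact foliations and transverse structures}\label{sec:prelim}

Manifolds are smooth, Hausdorff, second-countable, and without boundary. Our reference for foliations is \cite{MM03}.

\subsection{Holonomy and stability}

Let $\F$ be a compact foliation of codimension $q$ on a manifold $M$. Fix a \define{complete transversal} $T$, that is, a countable disjoint union of open $q$-discs, each embedded in $M$ transversely to $\F$, that together meet every leaf. Sliding along leafwise paths generates the \define{holonomy pseudogroup} $\Psi$ on $T$. Two points of $T$ lie in the same orbit of $\Psi$ exactly when they lie on the same leaf.

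The \define{holonomy group} $H_x$ of $x\in T$ consists of the germs at $x$ of elements of $\Psi$ that fix $x$. Their derivatives at $x$ form the \define{linear holonomy group}. We set
\[
\Bad:=\{x\in T\mid H_x\text{ is infinite}\},
\]
so $\F$ is stable exactly when $\Bad$ is empty. We use three standard facts.
\begin{itemize}
\item[(F1)] There is a countable subset $\Psi_0\subseteq\Psi$ such that every germ of $\Psi$ is a germ of an element of $\Psi_0$.
\item[(F2)] Each orbit meets each compact subset of $T$ in a finite set.
\item[(F3)] Each $H_x$ is finitely generated.
\end{itemize}
The first holds because $M$ has a countable foliated atlas. The second holds because the leaves are closed submanifolds transverse to $T$. The third holds because $H_x$ is a quotient of the fundamental group of a compact leaf.

Let $x\notin\Bad$, let $L$ be its leaf, and let $\hat L$ be the holonomy cover of $L$. Reeb's local stability theorem \cite[Section 2.3]{MM03} says that $x$ has arbitrarily small neighbourhoods $U\subseteq T$, on which $H_x$ acts by elements of $\Psi$, such that the union of the leaves through $U$ is isomorphic to the foliated bundle $(\hat L\times U)/H_x$, with $U$ as a fiber. These unions form a neighbourhood basis of $L$. In particular, every germ of $\Psi$ between points of $U$ is a germ of an element of $H_x$. We use the theorem in the following form.

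\begin{lemma}\label{lem:reeb}
Suppose that $x_n\to x$ and $y_n\to y$ in $T$, that $x\notin\Bad$, and that $\psi_n\in\Psi$ maps $x_n$ to $y_n$. Then there is some $\psi\in\Psi$ with $\psi(x)=y$, whose germ at $x_n$ is that of $\psi_n$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Let $L$ be the leaf of $x$. The leaves through the $x_n$ eventually lie in any given neighbourhood of $L$, so $y$ lies on $L$. Choose $\chi\in\Psi$ with $\chi(y)=x$, and take $U$ as above. For large $n$, the germ of $\chi\psi_n$ at $x_n$ joins two points of $U$, so it is the germ of an element of $H_x$. Since $H_x$ is finite, one element $h$ occurs infinitely often. Take $\psi:=\chi^{-1}h$.
\end{proof}

\subsection{Transverse structures}

A \define{transverse connection} for $\F$ is a $\Psi$-invariant linear connection on the tangent bundle of $T$. Transverse $G$-structures, pseudo-Riemannian metrics, and conformal structures are defined in the same way. A transverse metric gives a transverse connection, namely its Levi-Civita connection. It may also be described as a symmetric $2$-tensor $g$ on $M$ with kernel $T\F$, such that $\mathcal{L}_Xg=0$ for all vector fields $X$ tangent to $\F$.

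Suppose that a group $G$ acts on a $q$-manifold $Y$. A \define{transverse $(G,Y)$-structure} is an atlas of $Y$-valued charts on $T$, in which the elements of $\Psi$ are locally given by elements of $G$. The foliation is \define{transversely affine} if $G$ is a group of affine maps of $Y=\R^q$, and \define{transversely projective} if $G$ is a group of projective maps of $Y=\R P^q$.

\begin{example}\label{ex:developing}
Let a group $\Lambda$ act freely and properly discontinuously on a manifold $\tilde M$, and let $D:\tilde M\to Y$ be a submersion that is equivariant for a homomorphism $\rho:\Lambda\to G$. The components of the fibers of $D$ descend to a foliation of $\Lambda\backslash\tilde M$ with a transverse $(G,Y)$-structure. If $\lambda\in\Lambda$ preserves a component of $D^{-1}(y)$, the holonomy group of the corresponding leaf contains the germ of $\rho(\lambda)$ at $y$.
\end{example}

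\section{Radial pseudogroups}\label{sec:radial}

Throughout this section, $\Psi$ is the holonomy pseudogroup of a compact foliation of codimension $q$. We need only the following features of geodesics.

\begin{definition}\label{def:radial}
We call $\Psi$ \define{radial} if there is a family $\cC$ of smooth curves in $T$, each defined on an open interval, such that:
\begin{itemize}
\item[(R1)] $\cC$ is closed under restriction to open subintervals, and under composition with elements of $\Psi$;
\item[(R2)] two curves in $\cC$ with the same domain are equal if they agree on a non-empty open subinterval;
\item[(R3)] for each $x\in T$ and $h\in H_x$, there are a linear map $A$, an open ball $\BB\subseteq\R^q$ about $0$, and an open embedding $e:\BB\to T$ with $e(0)=x$, such that $he=eA$ near $0$, and every curve $s\mapsto e(s\xi)$ is in $\cC$.
\end{itemize}
\end{definition}

In (R3), the map $A$ is conjugate to the derivative $dh_x$, and $e$ may depend on $h$.

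\begin{example}\label{ex:connection}
If $\Psi$ preserves a connection, then it is radial. Take $\cC$ to be the geodesics, and $e$ to be the exponential map at $x$.
\end{example}

\subsection{Three lemmas on the bad set}

In this subsection we assume that $\Psi$ is radial and that $\Bad$ is not empty. The first lemma bounds the size of $\Bad$ from above. The other two bound it from below.

\begin{lemma}\label{lem:upper}
For each $x\in\Bad$, the linear holonomy group at $x$ contains a unipotent element other than $I$. Let $d$ be the largest value of $\dim\ker(A-I)$, as $A$ ranges over all such elements at all points. Then $\Bad$ is contained in a countable union of submanifolds of dimension at most $d$.
\end{lemma}

\begin{proof}
Let $h\in H_x$, and take $e$ and $A$ as in (R3). Suppose that $A$ has an eigenvalue $\lambda$ that is not a root of unity. After inverting $h$, we may assume $|\lambda|\leq1$. Let $\xi\neq0$ lie in the real line or plane spanned by the real and imaginary parts of a $\lambda$-eigenvector. The set $\{A^n\xi\mid n\geq0\}$ is infinite and bounded. After scaling $\xi$, it lies in a compact ball on which $he=eA$, and this contradicts (F2). So all eigenvalues of $A$ are roots of unity.

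By (R3), the map $h\mapsto dh_x$ is injective on $H_x$. If $x\in\Bad$, then by (F3) its linear holonomy group is infinite and finitely generated. By Schur's theorem, a finitely generated torsion subgroup of $\GL(q,\R)$ is finite. Hence there is an element of infinite order, and a power of it is unipotent and not $I$.

For $\psi\in\Psi_0$, let $Z_\psi$ be the set of fixed points of $\psi$ at which $d\psi$ is unipotent and not $I$. By (F1) and what we just proved, the countably many sets $Z_\psi$ cover $\Bad$. By (R3), near any $x\in Z_\psi$ the fixed points of $\psi$ form a submanifold of dimension $\dim\ker(d\psi_x-I)\leq d$. As $T$ is second-countable, countably many of these submanifolds cover $Z_\psi$.
\end{proof}

The identity $h^ne=eA^n$ holds only on a neighbourhood of $0$ that shrinks as $n$ grows. The next lemma says that when $\Bad$ has codimension at least two, $A^n$ nevertheless preserves almost every leaf on a domain of definite size. The intermediate points $A\xi,\dots,A^{n-1}\xi$ are allowed to leave $\BB$.

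\begin{lemma}\label{lem:continuation}
Suppose that $d\leq q-2$, and take $x$, $h$, $A$, and $e:\BB\to T$ as in (R3). There is a dense subset $\Omega\subseteq\BB$ with the following property: if $\xi\in\Omega$, $n\geq1$, and $A^n\xi\in\BB$, then $e(\xi)$ and $e(A^n\xi)$ lie in the same orbit of $\Psi$.
\end{lemma}

\begin{proof}
Set
\[
\Omega:=\{\xi\in\BB\mid e(s\xi)\notin\Bad\text{ for all }0<s\leq1\}.
\]
Its complement in $\BB$ lies in the cone $\R\cdot e^{-1}(\Bad)$. By Lemma \ref{lem:upper}, this cone is covered by countably many smooth images of manifolds of dimension at most $d+1<q$. So it has measure zero, and $\Omega$ is dense.

Let $\xi\in\Omega$ with $A^n\xi\in\BB$. The curves
\[
\sigma(s):=e(s\xi)\quad\text{and}\quad\tau(s):=e(sA^n\xi)
\]
are in $\cC$, and are defined on an open interval containing $[0,1]$. Let $J$ be the set of $s\in[0,1]$ for which some $\psi\in\Psi$ satisfies $\psi\sigma=\tau$ near $s$. This set is open in $[0,1]$. It contains $0$, because $h^ne=eA^n$ near $0$.

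Suppose that $0<s_*\leq1$ and $[0,s_*)\subseteq J$. Choose $s_j<s_*$ tending to $s_*$, and $\psi_j\in\Psi$ with $\psi_j\sigma=\tau$ near $s_j$. Since $\xi\in\Omega$, the point $\sigma(s_*)$ is not in $\Bad$. By Lemma \ref{lem:reeb}, there is some $\psi\in\Psi$, defined near $\sigma(s_*)$, that has the same germ as $\psi_j$ at $\sigma(s_j)$ for infinitely many $j$. On a small open interval about $s_*$, the curves $\psi\sigma$ and $\tau$ are in $\cC$ by (R1), and they agree near some $s_j$. By (R2) they are equal there, so $s_*\in J$. It follows that $J=[0,1]$, and $1\in J$ gives the claim.
\end{proof}

\begin{lemma}\label{lem:nonseparated}
In the setting of Lemma \ref{lem:continuation}, suppose that $A$ is unipotent and $(A-I)^2\neq0$. Then $\Bad$ contains a submanifold of dimension $\dim\ker(A-I)+1$.
\end{lemma}

\begin{proof}
Let $N:=\log A$. It is nilpotent, $\ker N=\ker(A-I)$, and $N^2\neq0$. Choose $f_2\in\ker N^3\smallsetminus\ker N^2$, and set $f_1:=Nf_2$ and $f_0:=Nf_1\neq0$. We claim that $e$ maps a neighbourhood of $0$ in $\ker N\oplus\R f_1$ into $\Bad$.

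Take $v\in\ker N$ and $a\in\R$ small enough that both $v\pm af_1$ lie in $\BB$, and set $\xi:=v+af_1$. Let $b\in\R$ be small enough that
\[
\eta_b:=v-af_1+bf_0
\]
lies in $\BB$. Define
\[
c_n:=\frac{2(b-na)}{n^2}\quad\text{and}\quad\xi_n:=\xi+c_nf_2.
\]
Then $c_n\to0$, $nc_n\to-2a$, and
\begin{align*}
A^n\xi_n&=v+c_nf_2+(a+nc_n)f_1+\left(na+\tfrac12n^2c_n\right)f_0\\
&=v+c_nf_2+(a+nc_n)f_1+bf_0.
\end{align*}
So $\xi_n\to\xi$ and $A^n\xi_n\to\eta_b$. Since $\Omega$ is dense, for large $n$ we can move $\xi_n$ into $\Omega$ by so little that both limits are unchanged. By Lemma \ref{lem:continuation}, the points $e(\xi_n)$ and $e(A^n\xi_n)$ then lie in the same orbit for all large $n$.

If $e(\xi)$ were not in $\Bad$, Lemma \ref{lem:reeb} would place $e(\eta_b)$ in the orbit of $e(\xi)$. This would hold for every small $b$, contradicting (F2). Therefore $e(\xi)\in\Bad$.
\end{proof}

\subsection{Conformal pseudogroups}

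A conformal germ need not be linearizable. We show that property (F2) excludes those that are not.

We first recall the normal Cartan connection of a conformal structure on $T$, for $q\geq3$; see \cite[Section 1.6]{CS09}. Let $V:=\R^{n_+,n_-}$, let $\mathsf{G}:=\mathrm{PO}(n_++1,n_-+1)$ be the conformal group of its compactification, and let $P$ be the stabilizer of $0\in V$. We view $V$ as the subalgebra of translations in the Lie algebra $\mathfrak{g}$ of $\mathsf{G}$. The elements of $P$ are the maps $AK_z$, where $A$ is a linear conformal map of $V$, $z\in V$, and
\[
K_z(\xi):=\frac{\xi+\ip{\xi}{\xi}z}{1+2\ip{z}{\xi}+\ip{z}{z}\ip{\xi}{\xi}}.
\]
We have $K_zK_w=K_{z+w}$ and $A^{-1}K_wA=K_{A^*w}$, where $A^*$ is the adjoint. There is a principal $P$-bundle $\pi:\cG\to T$ with a $\mathfrak{g}$-valued Cartan connection $\omega$, and every local conformal diffeomorphism $h$ lifts to a local automorphism $\hat h$ of $(\cG,\omega)$.

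Say that a curve $u(s)$ in $\cG$ \define{develops to} a curve $k(s)$ in $\mathsf{G}$ if $\omega(\dot u)=k^{-1}\dot k$. The curve $u$ determines $k$ up to left translation, and $k$ together with one value of $u$ determines $u$. By the axioms of a Cartan connection, for every curve $p(s)$ in $P$,
\begin{equation}\label{eq:develop}
\text{if }u\text{ develops to }k,\text{ then }up\text{ develops to }kp.
\end{equation}

\begin{proposition}\label{prop:conformal}
The holonomy pseudogroup of a compact foliation of codimension at least three with a transverse conformal structure is radial.
\end{proposition}

\begin{proof}
Let $\cC$ consist of the projections to $T$ of the curves that develop to $\exp(s\xi)$ for some $\xi\in V$. Condition (R1) is clear.

For (R2), suppose that $u$ and $u'$ develop to $\exp(s\xi)$ and $\exp(s\xi')$, and that $u'=up$ on an open subinterval, for a curve $p$ in $P$. By \eqref{eq:develop}, on that subinterval $p(s)=\exp(-s\xi)k\exp(s\xi')$ for a constant $k\in\mathsf{G}$. The right side is analytic in $s$, so it lies in $P$ for all $s$, and we use it to extend $p$. Then $up$ and $u'$ have the same development and share a value. So they are equal, and $\pi u=\pi u'$.

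For (R3), let $h\in H_x$, choose $u\in\pi^{-1}(x)$, and write $\hat h(u)=up$ with $p=AK_z$. Let $u_\xi$ be the curve starting at $u$ that develops to $\exp(s\xi)$. Then $e(\xi):=\pi u_\xi(1)$ is an open embedding of a small ball, and $e(s\xi)=\pi u_\xi(s)$ is in $\cC$. We claim that for $\xi,\xi'\in V$ and a smooth function $c$ with $c(0)=0$,
\begin{equation}\label{eq:model}
\text{if }p\cdot(s\xi)=c(s)\xi',\text{ then }h(e(s\xi))=e(c(s)\xi'),
\end{equation}
on any interval about $0$ where all terms are defined. Indeed, the hypothesis says that $p\exp(s\xi)=\exp(c(s)\xi')\tilde p(s)$ for a curve $\tilde p$ in $P$ with $\tilde p(0)=p$. By \eqref{eq:develop}, the curves $\hat h(u_\xi(s))$ and $u_{\xi'}(c(s))\tilde p(s)$ both develop to $p\exp(s\xi)$. Both start at $up$, so they are equal.

Set $E:=\ker(A-I)$. Replacing $u$ by $uK_w$ replaces $z$ by $z+(I-A^*)w$, so we are free to change $z$ by any element of $E^\perp$. If $z\in E^\perp$, we may therefore assume that $p=A$. Then \eqref{eq:model} gives $he=eA$ near $0$, as required.

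It remains to rule out $z\notin E^\perp$. In that case, after changing $z$ by an element of $E^\perp$, we can find $\xi\in E$ such that $\ip{z}{\xi}\neq0$, and either $\xi$ is null or $\xi=z$:
\begin{itemize}
\item If $z$ is not orthogonal to $E\cap E^\perp$, choose $\xi$ in $E\cap E^\perp$.
\item Otherwise $z\in E+E^\perp$, and we may assume $z\in E$. If $\ip{z}{z}\neq0$, take $\xi:=z$. If $\ip{z}{z}=0$, choose $f\in E$ with $\ip{z}{f}=1$, and take $\xi:=f-\frac12\ip{f}{f}z$.
\end{itemize}
The formula for $K_z$ and the equation $A\xi=\xi$ give $p\cdot(s\xi)=c(s)\xi$, where $c(s)=s/(1+ms)$. Here $m=2\ip{z}{\xi}$ if $\xi$ is null, and $m=\ip{z}{z}$ if $\xi=z$; in both cases $m\neq0$. Take $s$ small with $ms>0$. By \eqref{eq:model}, the orbit of $e(s\xi)$ contains the distinct points $e(s\xi/(1+nms))$ for $n\geq0$. They converge to $x$, which contradicts (F2).
\end{proof}

\section{A criterion for stability}\label{sec:criterion}

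We prove the three parts of Theorem \ref{thm:main} in turn. The first comes from comparing the two bounds on $\Bad$.

\begin{proposition}\label{prop:criterion}
If an unstable compact foliation has a radial holonomy pseudogroup, then some linear holonomy group contains a shear.
\end{proposition}

\begin{proof}
Take $d$ as in Lemma \ref{lem:upper}, and choose a holonomy germ whose derivative $A$ is unipotent, is not $I$, and has $\dim\ker(A-I)=d$. If $d=q-1$, then $A-I$ is nilpotent of rank one, so $A$ is a shear.

Suppose that $d\leq q-2$. If $A$ were not a shear, then by Lemma \ref{lem:nonseparated} the set $\Bad$ would have Hausdorff dimension at least $d+1$. By Lemma \ref{lem:upper}, it has Hausdorff dimension at most $d$.
\end{proof}

\begin{remark}
The germ chosen in this proof has infinite order at each of its nearby fixed points. So $\Bad$ has Hausdorff dimension exactly $d$. Since $A$ is a shear, $d\geq q/2$.
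\end{remark}

Next we realize every shear, by a construction in the spirit of Reeb's example.

\begin{proposition}\label{prop:open}
For each shear $A\in\GL(q,\R)$, there is an unstable foliation by circles with a transverse $(\langle A\rangle,\R^q)$-structure.
\end{proposition}

\begin{proof}
Let $r$ be the rank of $A-I$. In suitable linear coordinates $(a,b,c)$ on $\R^r\times\R^{q-2r}\times\R^r$, we have $A(a,b,c)=(a,b,c+a)$. Write the points of the unit sphere $S^r\subseteq\R^r\times\R$ as $(p,y)$. Let $\tilde M$ be the open set of points
\[
(a,b,p,y,t)\in\R^r\times\R^{q-2r}\times S^r\times\R
\]
for which $y$ and the dot product $p\cdot a$ are not both zero. Define
\[
D:\tilde M\to\R^q,\quad(a,b,p,y,t)\mapsto(a,b,p+ta).
\]
Where $y\neq0$, the variable $p$ is a local coordinate on $S^r$. Where $y=0$, its variations span $p^\perp$, and varying $t$ supplies the vector $a\notin p^\perp$. So $D$ is a submersion. It intertwines $t\mapsto t+1$ with $A$, and Example \ref{ex:developing} gives a one-dimensional foliation of $\Z\backslash\tilde M$.

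For $a\neq0$, the fiber over $(a,b,c)$ is the set of regular points of the function $(t,y)\mapsto|c-ta|^2+y^2$ on the level $1$. This is an ellipse or is empty. For $a=0$, the components of the fibers are the $t$-lines. They descend to circles whose holonomy contains $A$, which has infinite order.
\end{proof}

For closed manifolds we use the Heisenberg group $\Heis:=\C\times\R$, with product
\[
(x,z)(x',z'):=(x+x',\,z+z'+\im(\bar xx')).
\]
Its compact quotient is $\Nil:=(\Z[i]\times\Z)\backslash\Heis$.

\begin{proposition}\label{prop:affine}
There are unstable real-analytic foliations by circles on $\Nil\times\TT^4$ and $\Nil\times\TT^3$, of which the first is transversely affine and the second is transversely projective.
\end{proposition}

\begin{proof}
Let $S:=\Heis\times\R^2$, with elements $(x,z,\tau,\mu)$, and let $\Lambda$ be the lattice of points with $x\in\Z[i]$ and $z,\tau,\mu\in\Z$. Let $W:=\R\times\C\times\C\times\R\cong\R^6$, with points $(u,p,w,t)$. Define $\rho(x,z,\tau,\mu)$ to be the linear map
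\[
(u,p,w,t)\mapsto e^\mu\Big(u,\ p+xu,\ w+\bar xp+\big(\tfrac12|x|^2+\tau+iz\big)u,\ e^\tau t\Big).
\]
This is a representation of $S$, because
\[
\tfrac12|x|^2+\tfrac12|x'|^2+\bar xx'=\tfrac12|x+x'|^2+i\im(\bar xx').
\]
Define the $S$-equivariant map
\[
D:S\times\TT^2\to W,\quad(g,\varphi,\theta)\mapsto\rho(g)(\cos\varphi,\,e^{i\theta},\,0,\,\sin\varphi).
\]
We show that $D$ is a submersion, and find its fibers.

First suppose that $\cos\varphi\neq0$, and let $\epsilon=\pm1$ be its sign. The map
\[
S\times\R\to\{\epsilon u>0\},\quad(g,t')\mapsto\rho(g)(\epsilon,0,0,\epsilon t')
\]
is a diffeomorphism. Its inverse is given by
\[
e^\mu=|u|,\qquad x=\frac pu,\qquad\tau+iz=\frac wu-\frac{|p|^2}{2u^2},\qquad t'=\frac{t}{u}\,e^{-\tau}.
\]
Hence there is a smooth $S$-valued function $k(\varphi,\theta)$ such that
\[
D(g,\varphi,\theta)=\rho(gk(\varphi,\theta))(\epsilon,0,0,\epsilon f(\varphi)),\quad\text{where }f(\varphi):=\tan\varphi\cdot e^{1/(2\cos^2\varphi)}.
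\]
We compute $f'(\varphi)=e^{1/(2\cos^2\varphi)}/\cos^4\varphi>0$. In the coordinates $(gk,\varphi,\theta)$, the map $D$ is thus independent of $\theta$, and is a local diffeomorphism in the other variables. So here $D$ is a submersion, and the components of its fibers are circles parametrized by $\theta$.

Now suppose that $\cos\varphi=0$. By equivariance, it suffices to compute the derivative at $g=1$, where $D=(0,e^{i\theta},0,\pm1)$. Varying $\varphi$ gives the $u$-direction, varying $x$ gives all $w$-directions, and varying $\tau$ gives the $t$-direction. Modulo these, varying $\mu$ and $\theta$ gives all $p$-directions. So $D$ is a submersion here too. The components of its fibers are the $z$-lines. Each is preserved by the central element $\lambda:=(0,1,0,0)\in\Lambda$, and
\[
\rho(\lambda)(u,p,w,t)=(u,p,w+iu,t).
\]

By Example \ref{ex:developing}, we obtain a transversely affine foliation of the manifold $(\Lambda\backslash S)\times\TT^2=\Nil\times\TT^4$. All of its leaves are circles, and those with $\cos\varphi=0$ have infinite holonomy.

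Finally, $D$ does not vanish, and $\mu$ acts by scalars. So $D$ induces an equivariant submersion $\Heis\times\R\times\TT^2\to\R P^5$, which defines a transversely projective one-dimensional foliation of $\Nil\times\TT^3$. Forgetting $\mu$ immerses each circle of the previous foliation in a leaf of this one, so these leaves are circles too. The projective map given by $\rho(\lambda)$ has infinite order, so the foliation is again unstable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:groups}]
A shear has infinite order, so it cannot occur in the linear holonomy of a stable foliation. The converse in (A) is Proposition \ref{prop:criterion}, which applies by Example \ref{ex:connection} and Proposition \ref{prop:conformal}. Parts (B) and (C) are Propositions \ref{prop:open} and \ref{prop:affine}.

For the corollary, the linear holonomy groups of a foliation with a transverse $G$-structure are conjugate into $G$. So if $G$ contains no shear, (A) gives stability. If $G$ contains a shear $A$, the unstable foliation in (B) inherits the standard $G$-structure and the flat connection of $\R^q$.
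\end{proof}

\subsection{Examples}

\begin{example}
If $A$ is a shear in a real algebraic group, then $A-I=\log A$ is a non-zero element of the Lie algebra with square zero. A non-zero nilpotent element of $\mathfrak{sl}(2,\R)$ acts on an irreducible representation with a single Jordan block. So Corollary \ref{cor:groups} gives stability for the irreducible representations of $\mathrm{SL}(2,\R)$ of dimension at least three. By the Jacobson--Morozov theorem, it also gives stability for the adjoint representation of any connected semisimple Lie group.
\end{example}

\begin{example}
Theorem \ref{thm:main} (A) fails without a transverse structure. In Proposition \ref{prop:open}, take $q=2$ and $r=1$, and replace $D$ by $(a,p,y,t)\mapsto(a,p+ta^3)$. The same proof gives an unstable foliation by circles. Its non-trivial holonomy groups are generated by germs of $(a,c)\mapsto(a,c+a^3)$ at points with $a=0$, so all of its linear holonomy groups are trivial.
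\end{example}

\begin{example}
Multiplying by a flat torus foliated by points raises the codimension, and multiplying by a closed manifold foliated by one leaf raises the dimension of the leaves. So on closed manifolds, with leaves of any positive dimension, there are unstable compact foliations that are transversely affine in every codimension $q\geq6$, and transversely projective in every codimension $q\geq5$.
\end{example}

\section{Application to pseudo-Riemannian foliations}\label{sec:pseudo}

Theorem \ref{thm:signature} needs two more ingredients. The first is algebraic.

\begin{lemma}\label{lem:witt}
If a shear is a conformal map of $\R^{n_+,n_-}$, then $\min(n_+,n_-)\geq2$.
\end{lemma}

\begin{proof}
Write the shear as $A=I+N$. It has determinant one, so it is an isometry. Then $I+N^*=A^{-1}=I-N$, so $N$ is skew-adjoint. Its rank is therefore even, and at least two. Its image is totally isotropic, because $\ip{N\xi}{N\eta}=-\ip{\xi}{N^2\eta}=0$.
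\end{proof}

The second is an example in signature $(2,2)$. The forms $dx$ and
\[
\alpha:=dz-\im(\bar x\,dx)
\]
are left-invariant on $\Heis$, so they descend to $\Nil$. Write
\[
S^2=\{(a,y)\in\C\times\R\mid|a|^2+y^2=1\},
\]
and define a nowhere vanishing vector field $X$ on $\Nil\times S^2$ by
\[
dx(X)=a,\qquad\alpha(X)=-1,\qquad da(X)=i|a|^2a,\qquad dy(X)=0.
\]
Set $\beta:=|a|^2\alpha+2\re(\bar a\,dx)$. With all products of forms taken to be symmetric, define the real-analytic tensor
\[
g:=2\im(d\bar x\,da)+|a|^2|dx|^2+2\alpha\im(\bar a\,da)-\beta^2-dy^2.
\]

\begin{proposition}\label{prop:split}
The orbits of $X$ form an unstable foliation of $\Nil\times S^2$ by circles, and $g$ is a transverse metric for it of signature $(2,2)$.
\end{proposition}

\begin{proof}
On the set where $a\neq0$, write $a=re^{i\theta}$, and set $b:=ie^{i\theta}/r$. Right multiplication in $\Heis$ gives a map
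\[
\Pi:\{a\neq0\}\to\Nil\times(-1,1),\quad([x,z],a,y)\mapsto([(x,z)(b,0)],y).
\]
The pair $(\Pi,\theta)$ is a diffeomorphism onto $\Nil\times(-1,1)\times S^1$. So $\Pi$ is a submersion whose fibers are circles parametrized by $\theta$. Define real one-forms $\xi_1$ and $\xi_2$ by $e^{-i\theta}dx=\xi_1+i\xi_2$. Then
\begin{align*}
\Pi^*dx&=dx+db=e^{i\theta}\left(\xi_1-\frac{d\theta}{r}+i\Big(\xi_2-\frac{dr}{r^2}\Big)\right),\\
\Pi^*\alpha&=\alpha-2\im(\bar b\,dx)-\im(\bar b\,db)=\alpha+\frac{2\xi_1}{r}-\frac{d\theta}{r^2}=\frac{\beta-d\theta}{r^2}.
\end{align*}
We have $\xi_1(X)=r$, $d\theta(X)=r^2$, and $\xi_2(X)=dr(X)=0$. Both pullbacks therefore vanish on $X$, as does $dy$. So the orbits with $a\neq0$ are the fibers of $\Pi$, and they have least period $2\pi/r^2$. The orbits with $a=0$ are the central circles of $\Nil$. Thus all orbits are closed, their lengths are unbounded, and the foliation is unstable.

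On $\Nil\times(-1,1)$, with $r=\sqrt{1-y^2}$, consider the metric
\[
g_0:=r^2|dx|^2-r^4\alpha^2-\frac{dr^2}{r^2}-dy^2.
\]
It has signature $(2,2)$. The formulas above give
\begin{align*}
\Pi^*(r^2|dx|^2)&=r^2|dx|^2-2r\xi_1\,d\theta-2\xi_2\,dr+d\theta^2+\frac{dr^2}{r^2},\\
\Pi^*(r^4\alpha^2)&=\beta^2-2r^2\alpha\,d\theta-4r\xi_1\,d\theta+d\theta^2.
\end{align*}
Since $\im(d\bar x\,da)=r\xi_1\,d\theta-\xi_2\,dr$ and $\im(\bar a\,da)=r^2d\theta$, it follows that $\Pi^*g_0=g$.

Hence, where $a\neq0$, the tensor $g$ has kernel $\R X$ and signature $(2,2)$, and $\mathcal{L}_Xg=0$. The last identity extends to $a=0$ by continuity. At $a=0$ we have $dy=0$, and so $g=2\im(d\bar x\,da)$. This too has signature $(2,2)$, and its kernel is the line $dx=da=0$, which is spanned by $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:signature}]
If $\min(n_+,n_-)\leq1$, then by Lemma \ref{lem:witt} no linear holonomy group contains a shear, and Theorem \ref{thm:main} (A) gives stability. If $\min(n_+,n_-)\geq2$, take the product of the foliation in Proposition \ref{prop:split} with a flat torus of signature $(n_+-2,n_--2)$, foliated by points.
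\end{proof}

\end{document}
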